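# Short proofs of the capacity estimate and the polar set theorem for $m$-subharmonic functions on compact Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziej and Nguyen proved that the sublevel sets $\{v<-t\}$ of a normalized $(\omega,m)$-subharmonic function on a compact Hermitian manifold have capacity $O(1/t)$, and they characterized the polar sets of such functions. We give short proofs of both theorems. The capacity estimate follows by applying the unweighted Chern–Levine–Nirenberg inequality to a single maximum of two functions. It needs no gradient estimate and no Cauchy–Schwarz inequality for the torsion.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $1\le m\le n$. Write $SH_m$ for the set of $(\omega,m)$-subharmonic functions on $X$, and put
$$\omega_u=\omega+dd^cu,\qquad H_k(u)=\omega_u^k\wedge\omega^{n-k}.$$
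Call $u\in SH_m$ a *competitor* if $-1\le u\le0$. The capacity of a Borel set and the outer capacity of an arbitrary set are
$$\operatorname{cap}_m(E)=\sup_{u\text{ competitor}}\int_EH_m(u),\qquad \operatorname{cap}_m^*(E)=\inf_{G\supset E\text{ open}}\operatorname{cap}_m(G).$$
Both are countably subadditive. The extremal functions of $E$ are
$$h_E=\sup\{v\in SH_m: v\le0,\ v|_E\le-1\},\qquad V_E=\sup\{v\in SH_m: v|_E\le0\},$$
and $h_E^*,V_E^*$ denote their upper semicontinuous regularizations. We prove the two main theorems of [KN25].

**Theorem A** ([KN25, Theorem 1.1]). *There is a constant $A$, depending only on $(X,\omega)$ and $m$, such that every $v\in SH_m$ with $\sup_Xv=0$ satisfies*
$$\operatorname{cap}_m(\{v<-t\})\le A/t\qquad\text{for all }t>0.$$
*In particular, globally $m$-polar sets have capacity zero.*

**Theorem B** ([KN25, Theorem 1.2]). *For $E\subset X$ the following are equivalent.*

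- (a) *$E$ is globally $m$-polar: $E\subset\{u=-\infty\}$ for some $u\in SH_m$.*
- (b) *$E$ is locally $m$-polar: near each of its points, $E$ lies in the $-\infty$ set of a local $m$-subharmonic function.*
- (c) *$h_E^*\equiv0$.*
- (d) *$\operatorname{cap}_m^*(E)=0$.*
- (e) *$V_E^*\equiv+\infty$.*

### Previous results

The model is the local theory of Josefson [Jo78] and Bedford–Taylor [BT82]. For Kähler metrics, the results are due to Guedj–Zeriahi [GZ05] when $m=n$, and to Lu [Lu13] and Lu–Nguyen [LN15] for general $m$. For Hermitian metrics and $m=n$, Theorem A is due to Dinew–Kołodziej [DK12], and (a)⇔(b) to Vu [Vu19]; see also [GL22]. Fang [Fa26] proved Theorem A for the smaller capacity defined by $\omega$-plurisubharmonic competitors.

The only proofs of the general case that I know are those of [KN25]. There, Theorem A is deduced from bounds for the weighted integrals
$$\int_X|v|\,H_k(u)\qquad\text{and}\qquad\int_X|v|\,du\wedge d^cu\wedge\omega_u^{k-1}\wedge\omega^{n-k}.$$
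These are proved by a simultaneous induction, using two Cauchy–Schwarz inequalities for torsion terms from [KN26]. Theorem B rests on a long case analysis of a three-index family of mixed integrals [KN25, §3]. It also uses the weak comparison principle, balayage, convergence along increasing sequences, and the local characterization of polar sets from [KN26].

### What is new

The statements are those of [KN25]. The contribution is the following simpler proofs.

1. **Theorem A (§3).** We place $v$ inside the potential, as $\max(u+\rho,Rv/t)$, instead of using it as a weight. This potential is bounded and has $L^1$ norm $O(1/t)$. The plain Chern–Levine–Nirenberg induction then finishes the proof. No first derivative of a potential ever appears.
2. **Locally polar sets are globally polar (§4).** One integration by parts against $e^{-p\varphi}$, together with the maximum principle for smooth functions, replaces the potential theory of extremal functions.
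3. **The implication (c)⇒(d) (§5).** The mixed integrals are replaced by the derivative of an energy along an increasing path. The same computation recovers the weighted estimate of [KN25, Theorem 4.1].

We use no result of [KN25]. Everything beyond the background in §2 is proved here, including the pointwise algebra.

## 2. Background

Let $\Gamma$ be the set of real $(1,1)$-forms $\gamma$ with $\gamma^k\wedge\omega^{n-k}\ge0$ for $1\le k\le m$. By Gårding [Gå59], $\Gamma$ is a convex cone containing the semipositive forms, and
$$\gamma_1\wedge\dots\wedge\gamma_k\wedge\omega^{n-k}\ge0\qquad(\gamma_i\in\Gamma,\ k\le m).\tag{G}$$
In particular, such a product increases when an element of $\Gamma$ is added to a factor.

A function $w\in L^1_{\rm loc}$ on an open set is *$m$-subharmonic* ($m$-sh) if
$$dd^cw\wedge\gamma_1\wedge\dots\wedge\gamma_{m-1}\wedge\omega^{n-m}\ge0$$
for all smooth $\gamma_i\in\Gamma$. The class $SH_m$ is defined on $X$ in the same way, with $\omega_w$ in place of $dd^cw$. As usual, we take the upper semicontinuous representative $w(x)=\operatorname{ess\,limsup}_{y\to x}w(y)$. Thus an inequality between such functions that holds almost everywhere on an open set holds everywhere on it. For $m$-sh functions we write
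$$D_k(w)=(dd^cw)^k\wedge\omega^{n-k}.$$

We use three published facts. For $m=n$ they are classical; see [BT82, BK07, Ch87].

**(F1) Linear theory** ([KN16, Lemma 3.3], [GN18, §9]). Both classes are convex, and are stable under maxima and under $L^1$-bounded decreasing limits. There is $C_0$ such that $\|v\|_{L^1(X)}\le C_0$ for all $v\in SH_m$ with $\sup_X v=0$. Every sequence of such functions has a subsequence converging in $L^1$ to an element of $SH_m$.

**(F2) Definition of the Hessian measures.** Every $u\in SH_m$ is a decreasing limit of smooth elements of $SH_m$ [KN16, Lemma 3.20]. On a relatively compact coordinate ball, every bounded $m$-sh function is a decreasing limit of smooth $m$-sh functions [KN26, Proposition 2.9]. For bounded functions, $H_m$ and $D_m$ are locally defined positive measures, and they are the weak limits of the measures of such approximants [KN26, Theorem 3.3 and Lemma 5.1].

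**(F3) Smooth solutions** ([KN16, §3], based on [Sz18, Zh17]). For every $F\in C^\infty(X)$ there is a smooth $\varphi\in SH_m$ with $H_m(\varphi)=e^{\varphi+F}\omega^n$.

Fact (F2) is how the measures in $\operatorname{cap}_m$ are defined in [KN25]. Fact (F3) is the theorem from which the global approximation in (F2) is derived, so it also underlies [KN25]. We invoke it only in Lemma 5.

We use Dini's lemma in the following form. If continuous functions $g_\nu$ decrease to a limit that is strictly less than a continuous function $g$ on a compact set, then $g_\nu<g$ on that set for large $\nu$.

Throughout, $B'\Subset B$ are concentric balls, relatively compact in a coordinate chart. Fix a smooth $\rho$ near $\overline B$ and a constant $R\ge1$ with $dd^c\rho\ge\omega$ and $1-R\le\rho\le0$. If $u\in SH_m$, then $u+\rho$ is $m$-sh. By (G) and (F2), every competitor $u$ satisfies
$$-R\le u+\rho\le0,\qquad H_m(u)\le D_m(u+\rho)\quad\text{on }B.\tag{1}$$
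Constants $C$ depend only on $(X,\omega)$, $m$ and the chosen open sets. Norms are taken with respect to $\omega$.

## 3. Proof of Theorem A

For $\lambda\in\mathbb R^n$, let $\sigma_k=\sigma_k(\lambda)$ be the $k$-th elementary symmetric function, with $\sigma_0=1$ and $\sigma_k=0$ for $k<0$ or $k>n$. Put $\lambda_I=\prod_{i\in I}\lambda_i$, and let $\lambda|i$ be $\lambda$ with its $i$-th entry deleted. Then
$$\sigma_k=\sigma_k(\lambda|i)+\lambda_i\sigma_{k-1}(\lambda|i).\tag{2}$$
If $k<n$ and $\sigma_1,\dots,\sigma_{k+1}\ge0$, then $\sigma_j(\lambda|i)\ge0$ for $j\le k$. This is (G) with one factor equal to $\sqrt{-1}\,dz_i\wedge d\bar z_i$.

The first lemma is [KN16, Lemma 2.3]. We include a short proof.

**Lemma 1.** *If $\gamma\in\Gamma$ and $0\le k\le m-1$, then $|\gamma^k|\,\omega^n\le C\,\gamma^k\wedge\omega^{n-k}$.*

*Proof.* Diagonalize $\gamma$ with respect to $\omega$. It suffices to show that $\sigma_1,\dots,\sigma_{k+1}\ge0$ implies $|\lambda_I|\le(n-k)^k\sigma_k$ whenever $|I|=k$. This is trivial for $k=0$.

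The numbers $\sigma_k(\lambda|i)$ are nonnegative and sum to $(n-k)\sigma_k$. By (2), $\lambda_i\sigma_{k-1}(\lambda|i)$ is therefore a difference of two numbers in $[0,(n-k)\sigma_k]$. Hence
$$|\lambda_i|\,\sigma_{k-1}(\lambda|i)\le(n-k)\sigma_k.$$
Take $i\in I$. By induction, $|\lambda_{I\setminus\{i\}}|\le(n-k)^{k-1}\sigma_{k-1}(\lambda|i)$, and the claim follows. ∎

The next lemma is the usual Chern–Levine–Nirenberg induction, with the $L^1$ norm kept in the last step. For plurisubharmonic functions this form is classical; compare [AT84].

**Lemma 2.** *Let $W\Subset B$ be open and $1\le k\le m$. Every smooth bounded $m$-sh function $w$ on $B$ satisfies*
$$\int_WD_k(w)\le C\,\|w\|_{L^\infty(B)}^{k-1}\,\|w\|_{L^1(B)}.$$
*For $k=m$, the same holds for every bounded $m$-sh function.*

*Proof.* Choose $W\Subset W'\Subset B$ and $0\le\chi\in C_c^\infty(W')$ with $\chi=1$ on $W$. Since $dd^cw$ is closed, Stokes' theorem and Lemma 1 give
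$$\int_WD_k(w)\le\int w\,(dd^cw)^{k-1}\wedge dd^c(\chi\omega^{n-k})\le C\int_{W'}|w|\,D_{k-1}(w).$$
For $k=1$ this is the claim. For $k\ge2$, bound $|w|$ by its supremum and use induction.

If $w$ is only bounded, apply the smooth case on a slightly smaller ball to smooth $w_\nu\downarrow w$. The norms are controlled by Dini's lemma and dominated convergence. Since $W$ is open, $\int_WD_m(w)\le\liminf\int_WD_m(w_\nu)$. ∎

**Proposition 3.** *If $v\le0$ is $m$-sh on $B$ and $t>0$, then*
$$\operatorname{cap}_m(B'\cap\{v<-t\})\le\frac Ct\,\|v\|_{L^1(B)}.$$

*Proof.* Given a competitor $u$, put
$$w=\max\Big(u+\rho,\ \frac{Rv}{t}\Big).$$
This function is $m$-sh, with $-R\le w\le0$ and $|w|\le R|v|/t$. It equals $u+\rho$ on the open set $\{v<-t\}$. By (1) and Lemma 2,
$$\int_{B'\cap\{v<-t\}}H_m(u)\le\int_{B'}D_m(w)\le CR^{m-1}\|w\|_{L^1(B)}\le\frac{CR^m}{t}\|v\|_{L^1(B)}.\qquad∎$$

*Proof of Theorem A.* Cover $X$ by finitely many balls $B'$. In each one, apply Proposition 3 to $v+\rho\le v$. By (F1), $\|v+\rho\|_{L^1(B)}\le C_0+\|\rho\|_{L^1(B)}$. Summing over the balls gives the estimate, and letting $t\to\infty$ gives the last assertion. ∎

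## 4. Proof of Theorem B, except for (c)⇒(d)

We first bound the Hessian mass from below. The exponential weight is borrowed from the $C^0$ estimates of Cherrier [Ch87] and Tosatti–Weinkove [TW10].

**Lemma 4.** *There is $p>0$ such that every smooth $\varphi\in SH_m$ satisfies*
$$\int_Xe^{-p\varphi}H_m(\varphi)\ge2^{-m}\int_Xe^{-p\varphi}\omega^n.$$

*Proof.* Put $a_k=\int_X e^{-p\varphi}H_k(\varphi)$. For $0\le k<m$, let $T=\omega_\varphi^k\wedge\omega^{n-k-1}$. Since $d\omega_\varphi=d\omega$, we have $dd^cT=\sum_{j\le k}\omega_\varphi^j\wedge\Theta_j$, where the forms $\Theta_j$ do not depend on $\varphi$. Also,
$$dd^ce^{-p\varphi}=pe^{-p\varphi}\,(\omega-\omega_\varphi+p\,d\varphi\wedge d^c\varphi).$$
By (G), Stokes' theorem and Lemma 1,
$$p(a_k-a_{k+1})\le\int_X dd^ce^{-p\varphi}\wedge T=\int_X e^{-p\varphi}\,dd^cT\le C(a_0+\dots+a_k),$$
with $C$ independent of $p$. Take $p=2^{m+1}C$. If $a_{j+1}\ge a_j/2$ for all $j<k$, the right side is at most $2^mCa_k$, so $a_{k+1}\ge a_k/2$. By induction, $a_m\ge2^{-m}a_0$. ∎

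In the next lemma, Berman's penalized equation [Be19] provides a smooth substitute for the extremal function. Put $\mathcal V=\int_X\omega^n$.

**Lemma 5.** *Let $M\ge1$, and let $G$ be an open set with $\operatorname{cap}_m(G)<(2M)^{-m}e^{-pM}\mathcal V$. Then there is $v\in SH_m$ with $v\le0$, $\|v\|_{L^1}\le C_0$, and $v\le1-M$ on $G$.*

*Proof.* Let $K\subset G$ be compact. Choose a smooth $g\ge0$ with $g=0$ on $K$ and $g=M+1$ outside $G$. For $s>0$, apply (F3) to the metric $s\omega$ with $F=-sg$, and divide the solution by $s$. This gives a smooth $\varphi\in SH_m$ with
$$H_m(\varphi)=e^{s(\varphi-g)}\omega^n.$$

At a minimum point of $\varphi$ we have $H_m(\varphi)\ge\omega^n$, so $\varphi\ge g\ge0$ there. Hence $\varphi\ge0$ on $X$. At a maximum point of $\varphi-g$ we have $\omega_\varphi\le\omega_g$, so by (G), $e^{s(\varphi-g)}$ is bounded independently of $s$. Hence $\varphi\le g+1$ for large $s$, and in particular $\varphi\le1$ on $K$.

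Suppose that $\varphi\le M$ on $X$. Then $\varphi/M-1$ is a competitor, and $H_m(\varphi)\le M^mH_m(\varphi/M)$ by (G). Outside $G$ we have $H_m(\varphi)\le e^{-s}\omega^n$. Lemma 4 now gives
$$2^{-m}e^{-pM}\mathcal V\le\int_XH_m(\varphi)\le M^m\operatorname{cap}_m(G)+e^{-s}\mathcal V,$$
which is false for large $s$.

Thus $\sup_X\varphi>M$ for large $s$, and $v_K=\varphi-\sup_X\varphi$ is at most $1-M$ on $K$. Let $K$ run through an exhaustion of $G$, and take an $L^1$ limit $v$ of a subsequence of the $v_K$, using (F1). Then $v\le1-M$ almost everywhere on the open set $G$, hence everywhere on it. ∎

**(a)⇒(b), (c), (e).** Let $E\subset\{u=-\infty\}$, with $u\in SH_m$ and $u\le0$. The local functions $u+\rho$ give (b). We have $h_E\ge\varepsilon u$ for $0<\varepsilon\le1$, and $V_E\ge u+c$ for every $c\in\mathbb R$. So $h_E=0$ and $V_E=+\infty$ on the dense set $\{u>-\infty\}$. This gives (c) and (e).

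**(b)⇒(d).** Cover $E$ by countably many balls $B'$ such that $E\cap B'\subset\{v=-\infty\}$ for some $m$-sh function $v\le0$ in $L^1(B)$. The sets $B'\cap\{v<-t\}$ are open, so Proposition 3 gives $\operatorname{cap}_m^*(E\cap B')=0$. Subadditivity gives (d).

**(d)⇒(a) and (e)⇒(a).** In either case there are $v_j\in SH_m$ with
$$v_j\le0,\qquad\|v_j\|_{L^1}\le C_0,\qquad v_j\le-2^j\ \text{ on }E.$$
Under (d), this is Lemma 5 with $M=2^j+1$. Under (e), choose $u_j\in SH_m$ with $u_j|_E\le0$ and $\sup_X u_j\ge2^j$, and put $v_j=u_j-\sup_X u_j$.

The partial sums of $\sum_{j\ge1}2^{-j}v_j$ lie in $SH_m$, decrease, and are bounded in $L^1$. The sum therefore belongs to $SH_m$, and it equals $-\infty$ on $E$.

## 5. The implication (c)⇒(d)

We show that a certain integral along increasing paths is uniformly bounded (Proposition 8). If (c) held and (d) failed, we could build paths along which it is arbitrarily large.

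### 5.1. A pointwise inequality

The next lemma is the pointwise form of [KN26, Lemma 2.4]. We give a shorter proof, based on a quantitative form of Newton's inequality.

**Lemma 6.** *Let $\gamma\in\Gamma$, $1\le k\le m$, and let $f$ be smooth and real. Then*
$$|\partial f\wedge\gamma^{k-1}|^2\le C\ \frac{df\wedge d^cf\wedge\gamma^{k-1}\wedge\omega^{n-k}}{\omega^n}\cdot\frac{\gamma^{k-1}\wedge\omega^{n-k+1}}{\omega^n}.$$

*Proof.* Put $P_k=\sum_{|I|=k}\lambda_I^2$ and $Q_k=\sigma_k^2-\sigma_{k-1}\sigma_{k+1}$. By (2),
$$Q_{k-1}(\lambda|i)=\sigma_{k-1}\,\sigma_{k-1}(\lambda|i)-\sigma_k\,\sigma_{k-2}(\lambda|i).\tag{3}$$
We claim that $P_k\le(k+1)Q_k$ for every real vector. For $k=0$ both sides equal $1$. For $k\ge1$, use induction, (3), and the identity $\sum_i\lambda_i^2\sigma_{j-1}(\lambda|i)=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$:
$$P_k=\frac1k\sum_i\lambda_i^2P_{k-1}(\lambda|i)\le\sum_i\lambda_i^2Q_{k-1}(\lambda|i)=k\sigma_k^2-(k+1)\sigma_{k-1}\sigma_{k+1}\le(k+1)Q_k.$$

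Now diagonalize $\gamma$ in a unitary coframe. Let $\lambda$ be its eigenvalues and $f_i$ the components of $\partial f$. Since $\sigma_k\,\sigma_{k-2}(\lambda|i)\ge0$, the claim and (3) give
$$\sum_i|f_i|^2P_{k-1}(\lambda|i)\le k\,\sigma_{k-1}\sum_i|f_i|^2\sigma_{k-1}(\lambda|i).$$
Up to positive dimensional constants, these are the two sides of the lemma. ∎

Fix balls $B'=B_m\Subset\dots\Subset B_0\Subset B$. Fix cutoffs $\chi_k\in C_c^\infty(B_{k-1})$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $B_k$.

**Lemma 7.** *Let $w\le0$ be smooth and $m$-sh on $B$, and put $U=e^w$. Then $U$ is $m$-sh and $D_m(U)\ge U^mD_m(w)$. For $1\le k\le m$, the form $S_k=\chi_k^2\,U\,(dd^cU)^{k-1}\wedge\omega^{n-k}$ satisfies*
$$dd^cS_k\ge\tfrac12\chi_k^2D_k(U)-C\,\mathbf 1_{B_{k-1}}D_{k-1}(U).\tag{4}$$

*Proof.* Put $\gamma=dd^cU=U\,dd^cw+U^{-1}dU\wedge d^cU$. By (G), this formula gives the first two assertions. Since $U\le1$, it also gives
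$$dU\wedge d^cU\wedge\gamma^{k-1}\wedge\omega^{n-k}\le D_k(U).$$
Write $D_j(U)=\delta_j\omega^n$. Lemma 6 then yields $|\partial U\wedge\gamma^{k-1}|^2\le C\delta_k\delta_{k-1}$.

With $\Theta=\chi_k^2\omega^{n-k}$, we have
$$dd^cS_k=\chi_k^2D_k(U)+\big(dU\wedge d^c\Theta-d^cU\wedge d\Theta+U\,dd^c\Theta\big)\wedge\gamma^{k-1}.$$
The last term is supported in $B_{k-1}$, and $|d\Theta|+|d^c\Theta|\le C\chi_k$. By the preceding bound and Lemma 1, its density has absolute value at most
$$C\chi_k\sqrt{\delta_k\delta_{k-1}}+C\delta_{k-1}\le\tfrac12\chi_k^2\delta_k+C'\delta_{k-1}.\qquad∎$$

### 5.2. Increasing paths

The following bound is a Hermitian substitute for the formula for the derivative of the Aubin–Mabuchi energy.

**Proposition 8.** *Let $w_0\le w_1\le\dots\le w_N$ be smooth $m$-sh functions on $B$ with values in $[-L,0]$. Let $(w_t)_{0\le t\le N}$ be their piecewise affine interpolation. Then*
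$$\int_0^N\!\!\int_{B'}\dot w_t\,D_m(w_t)\,dt\le Ce^{(m+1)L},$$
*where $C$ does not depend on $N$ or on the functions.*

*Proof.* Put $U=e^{w_t}$, so that $0<U\le1$ and $\dot U\ge0$. Let
$$J_k=\int_0^N\!\!\int_{B_k}\dot U\,D_k(U)\,dt.$$
Clearly $J_0\le\int_B\omega^n$. For $k\ge1$, put $F(t)=\int\chi_k^2\,U\,D_k(U)$. This function is continuous and piecewise smooth, and $0\le F\le C$ by Lemma 2. By Stokes' theorem and (4),
$$F'(t)=\int\chi_k^2\,\dot U\,D_k(U)+k\int\dot U\,dd^cS_k\ \ge\ \int_{B_k}\dot U\,D_k(U)-C\int_{B_{k-1}}\dot U\,D_{k-1}(U).$$
Integrating in $t$ gives $J_k\le C+CJ_{k-1}$, so $J_m\le C$. Finally, $\dot U\,D_m(U)\ge e^{-(m+1)L}\dot w_t\,D_m(w_t)$ by Lemma 7. ∎

*Proof of (c)⇒(d).* Assume that $h_E^*\equiv0$. Choquet's lemma gives an increasing sequence of competitors $v_j$ with $v_j=-1$ on $E$ and $(\sup_jv_j)^*=0$. By (F1), $\sup_jv_j$ agrees almost everywhere with some $\tilde v\in SH_m$. Then $\tilde v\ge v_j$ everywhere, so $\tilde v\ge(\sup_jv_j)^*=0$. Thus $v_j\uparrow0$ almost everywhere.

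Suppose that $\operatorname{cap}_m^*(E)>0$. Then $\operatorname{cap}_m^*(E\cap B')>0$ for some ball $B'$.

*Step 1: sets on which the sequence jumps.* The open sets $G_j=B'\cap\{v_j<-3/4\}$ contain $E\cap B'$, so their capacities are bounded away from zero. Choose a nearly optimal competitor for each $G_j$, regularize it by (F2), add $\rho$, and normalize. By (1), we obtain $\varepsilon>0$ and smooth $m$-sh functions $\phi_j$ on $B$ with
$$-2\le\phi_j\le-1,\qquad\int_{G_j}D_m(\phi_j)>\varepsilon\quad\text{for all }j.$$
Each $D_m(\phi_j)$ has a smooth density, and the sets $\{v_l>-1/4\}$ increase to a set of full Lebesgue measure. After passing to a subsequence, we can therefore find compact sets
$$K_j\subset G_j\cap\{v_{j+1}>-1/4\}\qquad\text{with}\qquad\int_{K_j}D_m(\phi_j)>\varepsilon.$$

*Step 2: smoothing.* Fix $N$ and put $g_{N+2}=1$. Choose smooth $g_{N+1},g_N,\dots,g_1\in SH_m$, in this order, such that
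$$v_j<g_j<g_{j+1}\ \text{ on }X,\qquad g_j<-3/4\ \text{ on }K_j.$$
This is possible by (F2) and Dini's lemma, because $v_j\le v_{j+1}<g_{j+1}$. The functions $f_j=g_j+\rho-1$ are $m$-sh on $B$, increase with $j$, and take values in $[-R-1,0]$. On $K_j$ they satisfy $f_{j+1}-f_j>1/2$.

*Step 3: the path.* Let $\max_\eta$ be a regularized maximum. It is smooth, convex and nondecreasing in each variable. It lies between $\max$ and $\max+\eta$, and it equals $\max$ when its arguments differ by at least $\eta$. For $1\le j\le N$ put
$$\psi_j=\max\nolimits_\eta\big(f_j,\ f_{j+1}+\phi_j/8\big).$$
These functions are smooth and $m$-sh. For small $\eta$ we have $f_j\le\psi_j\le f_{j+1}$ on $B$, and $\psi_j=f_{j+1}+\phi_j/8$ near $K_j$.

Apply Proposition 8 to the chain
$$f_1\le\psi_1\le f_2\le\dots\le\psi_N\le f_{N+1}.$$
Near $K_j$, the segment from $\psi_j$ to $f_{j+1}$ is $w=f_{j+1}+(1-\tau)\phi_j/8$, with $0\le\tau\le1$. There $\dot w\ge1/8$, and $D_m(w)\ge8^{-m}(1-\tau)^mD_m(\phi_j)$ by (G). The integrand in Proposition 8 is nonnegative everywhere, so
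$$\frac{N\varepsilon}{(m+1)\,8^{m+1}}\le Ce^{(m+1)(R+1)}.$$
This is false for large $N$. Hence (c) implies (d), and Theorem B is proved. ∎

### 5.3. The weighted estimate

Our proofs did not need the weighted bound of [KN25, Theorem 4.1], but it follows at once from (4). For the flat metric, a similar absorption argument appears in [PSWZ26, Lemma 3.1].

**Corollary 9.** *If $v\in SH_m$, $\sup_Xv=0$, and $u$ is a competitor, then $\int_X|v|\,H_m(u)\le C$.*

*Proof.* Take smooth $u_\nu\downarrow u$ in $SH_m$ with $u_\nu\le1$, and apply Lemma 7 to $w=u_\nu+\rho-1$. The function $\hat v=v+\rho\le0$ is $m$-sh, so $\int\hat v\,dd^cS_k\ge0$ by definition. By (4),
$$\int_{B_k}|\hat v|\,D_k(U)\le2C\int_{B_{k-1}}|\hat v|\,D_{k-1}(U).$$
Iterating, and using $H_m(u_\nu)\le D_m(w)\le e^{m(R+1)}D_m(U)$, we get
$$\int_{B'}|v|\,H_m(u_\nu)\le C\|\hat v\|_{L^1(B)}\le C'.$$
Sum over a finite cover and let $\nu\to\infty$. The bound passes to the limit because $|v|$ is nonnegative and lower semicontinuous. ∎

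For smooth competitors $u$, the companion gradient bound of [KN25] follows by applying Corollary 9 to the competitor $e^u-1$. Indeed, by (G),
$$H_m(e^u-1)\ge me^{-m}\,du\wedge d^cu\wedge\omega_u^{m-1}\wedge\omega^{n-m}.$$
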